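# A short proof of Deninger's theorem on invariant products in the disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a multiplicative monoid generated by $s$ pairwise coprime integers. Deninger proved that $\alpha\mapsto\prod_{N\in S}\alpha(z^N)$ maps normalized zero-free Nevanlinna functions into the Nevanlinna–Korenblum class of order $s$, detects atoms, and produces simultaneous solutions of the functional equations of $S$-invariance. We give a one-page proof that uses no Korenblum theory. The same estimate gives the purely measure-theoretic proof of the premeasure version that Deninger asked for. We also replace the zero-set arguments in his two rigidity theorems by a three-line argument that needs no growth hypothesis.

## 1. The theorem and what is new

Let $D$ be the open unit disc and $\mathbb T$ the unit circle. Fix $s\ge1$ and pairwise coprime integers $N_1,\dots,N_s\ge2$. Let $S$ be the multiplicative monoid they generate. Consider the equation

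$$
f(z^N)^N=\prod_{\zeta^N=1}f(\zeta z). \tag{$E_N$}
$$

When $-\log f$ is the Herglotz transform of a real measure on $\mathbb T$, it says that the measure is invariant under $\xi\mapsto\xi^N$.

We use the definitions of [D].

- $\mathcal O^1$ is the group of zero-free holomorphic functions $f$ on $D$ with $f(0)=1$.
- $\mathcal A_s^1$ consists of those $f\in\mathcal O^1$ with $\log|f(z)|\le a+b\log^s\frac1{1-|z|}$ for some constants $a,b$.
- $\mathcal N_s^1$ is the group of quotients of elements of $\mathcal A_s^1$.
- $\mathcal N^1$ is the group of quotients of bounded elements of $\mathcal O^1$. It is the intersection of $\mathcal O^1$ with the Nevanlinna class.

For $f\in\mathcal O^1$ and $\eta\in\mathbb T$, put

$$
Af(\eta)=-\tfrac12\lim_{r\to1^-}(1-r)\log|f(r\eta)|
$$

if the limit exists. The function $f$ is *atomless* if $Af(\eta)$ exists and vanishes for every $\eta$.

For $\alpha\in\mathcal O^1$, define

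$$
\Psi\alpha(z)=\prod_{N\in S}\alpha(z^N).
$$

Since $\log\alpha(z)=O(|z|)$ on compact subdiscs, the product converges absolutely and locally uniformly. Thus $\Psi$ is an endomorphism of $\mathcal O^1$.

The main theorem is the following. It is Theorem 49 of [D], the first theorem of §10, singled out in the introduction there as a basic result.

**Theorem 1 (Deninger).**

1. If $\alpha\in\mathcal O^1$ is bounded, then $\Psi\alpha\in\mathcal A_s^1$. If $\alpha\in\mathcal N^1$, then $\Psi\alpha\in\mathcal N_s^1$.
2. A function $\alpha\in\mathcal N^1$ is atomless if and only if $\Psi\alpha$ is atomless.
3. If $\alpha\in\mathcal N^1$ and $\prod_{\zeta^N=1}\alpha(\zeta z)=1$ for all $N\in S\setminus\{1\}$, then $\Psi\alpha$ satisfies $(E_N)$ for all $N\in S$.

In Deninger's notation, parts 1 and 3 give $\Psi_S\,Z(S,\mathcal N^1)\subset H^0(S,\mathcal N_s^1)$.

### Previous work

The only earlier proof I know is the one in [D].

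- Part 1 is proved there by counting elements of $S$, summing by parts, changing variables, and estimating an integral of iterated logarithms.
- Part 2 uses part 1 and Korenblum's representation theorem [K1, K2] to represent $\Psi\alpha$ by a premeasure. It then needs a radial limit theorem for arbitrary premeasures [D, Theorems 25 and 26] and a telescoping argument [D, Proposition 19].
- Part 3 is a computation in a semigroup ring [D, Proposition 16].

Deninger notes that the proof of the representation theorem for general $s$ had not been published. Hanine later supplied one [H, Theorem 3.3]. More recently, Burton and Panangaden [BP] used the additive form of $(E_N)$ for a different purpose, to reformulate Furstenberg's conjecture.

### What is new

Section 2 proves Theorem 1 in full. Beyond dominated convergence, its only outside input is Herglotz's theorem: a nonnegative harmonic function on $D$ is the Poisson integral of a finite positive measure [Du, Chapter 1]. The original proof uses this too. There are two simplifications.

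- The growth estimate becomes a single Euler product, by Rankin's trick [R].
- The atoms are computed term by term, which gives the formula
$$
A(\Psi\alpha)(\eta)=\sum_{N\in S}\frac{A\alpha(\eta^N)}{N}. \tag{1}
$$
Deninger obtains this formula once the limit on the left is known to exist and to be suitably bounded, and he uses Korenblum theory to establish those two facts. We get them directly. Premeasures, the representation theorem and the radial limit theorem for premeasures all drop out.

The reduction to bounded $\alpha$, the inversion of (1) and the algebra in part 3 follow Deninger, and are written out in full.

Sections 3 and 4 are not needed for Theorem 1. They simplify its premeasure version [D, Corollary 50] and the rigidity results [D, Theorems 5 and 55].

## 2. Proof of Theorem 1

**Two inequalities.** Let $0<x\le1$ and put $\varepsilon=1/\log(e/x)\in(0,1]$. Then $\min(1,t)\le t^\varepsilon$ for $t>0$, and $x^{-\varepsilon}\le e$. Concavity gives $1-2^{-\varepsilon}\ge\varepsilon/2$. Hence

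$$
\sum_{N\in S}\min\Big(1,\frac1{Nx}\Big)
\le\sum_{N\in S}(Nx)^{-\varepsilon}
=x^{-\varepsilon}\prod_{i=1}^s\frac1{1-N_i^{-\varepsilon}}
\le e\Big(2\log\frac ex\Big)^s. \tag{2}
$$

In particular, $\sum_{N\in S}1/N<\infty$. Also, for $0\le r<1$,

$$
N(1-r)r^N\le(1-r)(1+r+\dots+r^{N-1})=1-r^N. \tag{3}
$$

**One factor.** Let $\alpha\in\mathcal O^1$ be bounded, and put $m=\log\sup|\alpha|$. Apply Herglotz's theorem to $m-\log|\alpha|$. It gives a positive measure $\nu$ of mass $m$ with

$$
\log|\alpha(z)|=\int_{\mathbb T}\big(1-P(z,\xi)\big)\,d\nu(\xi),
\qquad P(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
$$

For $|z|=r$ we have $\frac{1-r}{1+r}\le P\le\frac{1+r}{1-r}$, so

$$
-\frac{2mr}{1-r}\le\log|\alpha(z)|\le2mr. \tag{4}
$$

Moreover, $\frac12(1-r)P(r\eta,\xi)$ lies in $[0,1]$ and tends to the indicator of $\xi=\eta$ as $r\to1$. Thus $A\alpha(\eta)=\nu(\{\eta\})$. In particular $A\alpha$ exists everywhere and is bounded.

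**Part 1.** By (3), $r^N\le\min\big(1,\frac1{N(1-r)}\big)$. For bounded $\alpha$ and $|z|=r$, (4) and (2) therefore give

$$
\log|\Psi\alpha(z)|\le2m\sum_{N\in S}r^N\le2em\Big(2\log\frac e{1-r}\Big)^s.
$$

So $\Psi\alpha\in\mathcal A_s^1$. Taking quotients proves the second assertion.

**Part 2.** Again let $\alpha$ be bounded. Consider

$$
-\tfrac12(1-r)\log|\Psi\alpha(r\eta)|
=\sum_{N\in S}-\tfrac12(1-r)\log|\alpha(r^N\eta^N)|.
$$

By (4) and (3), the term indexed by $N$ has absolute value at most

$$
\frac{m(1-r)r^N}{1-r^N}\le\frac mN,
$$

which is summable over $S$. As $r\to1$, this term tends to $A\alpha(\eta^N)/N$, because $(1-r)/(1-r^N)\to1/N$. Dominated convergence proves (1), including the existence of its left side. Taking quotients, (1) holds for every $\alpha\in\mathcal N^1$, with $A\alpha$ bounded.

It remains to check that, for a bounded function $a$ on $\mathbb T$,

$$
b(\eta):=\sum_{N\in S}\frac{a(\eta^N)}N\ \text{ vanishes identically}\iff a=0. \tag{5}
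$$

The difference $b(\eta)-b(\eta^{N_1})/N_1$ is the same sum taken over the monoid generated by $N_2,\dots,N_s$. So if $b=0$, we can remove the generators one at a time and reach $a=0$. The converse is clear.

**Part 3.** Put $f=\Psi\alpha$. Let $p$ be one of the generators, and let $S'$ be the monoid generated by the others. Since $S=pS\sqcup S'$,

$$
f(z)=f(z^p)\prod_{N\in S'}\alpha(z^N).
$$

Replace $z$ by $\zeta z$ and multiply over all $p$-th roots of unity $\zeta$. For $N\in S'$, the map $\zeta\mapsto\zeta^N$ permutes these roots, so $\prod_\zeta\alpha(\zeta^Nz^N)=1$. This proves $(E_p)$.

Finally, $(E_M)$ and $(E_N)$ imply $(E_{MN})$. Indeed, grouping roots by the value $\omega=\zeta^N$ gives

$$
\prod_{\zeta^{MN}=1}f(\zeta z)=\prod_{\omega^M=1}f(\omega z^N)^N=f(z^{MN})^{MN}.
\qquad\blacksquare
$$

## 3. The premeasure version

Deninger deduces the next theorem from Theorem 1, using distributions and Korenblum's representation theorem. He writes that a purely measure-theoretic proof should be possible. Inequality (2) provides one.

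An *arc* is a connected subset $C\subset\mathbb T$, possibly empty or a single point. Its length $|C|$ is normalized by $|\mathbb T|=1$. A *premeasure* is a finitely additive real function $\mu$ on arcs such that $\mu(\mathbb T)=0$ and $\mu(C_n)\to0$ whenever $C_n\downarrow\emptyset$. It is *atomless* if it vanishes on points.

For an integer $d\ge0$, put $\kappa_d(0)=0$ and

$$
\kappa_d(x)=x\sum_{j=0}^d\frac{\log^j(1/x)}{j!},
\qquad
\|\mu\|_d=\sup\frac{\sum_j|\mu(C_j)|}{\sum_j\kappa_d(|C_j|)}.
$$

The supremum is over finite partitions of $\mathbb T$ into arcs. If it is finite, $\mu$ has *bounded $\kappa_d$-variation*. Push-forward and pullback are defined by

$$
N_*\mu(E)=\mu(\{\xi:\xi^N\in E\}),
\qquad
N^*\sigma(E)=\frac1N\int_{\mathbb T}\#\{\xi\in E:\xi^N=w\}\,d\sigma(w).
$$

**Theorem 2** ([D, Corollary 50], with an explicit constant). Let $\sigma$ be a finite real measure on $\mathbb T$ with $\sigma(\mathbb T)=0$ and total variation $\|\sigma\|$. Then $\mu=\sum_{N\in S}N^*\sigma$ converges absolutely and uniformly on arcs to a premeasure, and

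$$
\|\mu\|_s\le2^{s+1}e\,s!\,\|\sigma\|.
$$

The premeasure $\mu$ is atomless if and only if $\sigma$ is. If $N_*\sigma=0$ for all $N\in S\setminus\{1\}$, then $N_*\mu=\mu$ for all $N\in S$.

*Proof.* Let $\nu$ be a positive measure of mass $m$, and put $\tau_N(C)=m|C|-N^*\nu(C)$. Of any $N$ equally spaced points on $\mathbb T$, an arc $C$ contains between $N|C|-1$ and $N|C|+1$. Hence $|\tau_N(C)|\le m/N$. So $\rho_\nu=\sum_{N\in S}\tau_N$ converges absolutely and uniformly on arcs. It is a premeasure, since the defining properties pass to uniform limits.

Positivity of $\nu$ also gives $\tau_N(C)\le m|C|$. Using (2) and the inequality $(1+t)^s\le s!\sum_{j\le s}t^j/j!$ for $t\ge0$, we get

$$
\rho_\nu(C)\le m\sum_{N\in S}\min\Big(|C|,\frac1N\Big)\le2^se\,s!\,m\,\kappa_s(|C|).
$$

On a partition, the numbers $\rho_\nu(C_j)$ sum to zero. Their absolute values therefore sum to twice the sum of their positive parts, a standard observation (see [H, §2]). Thus $\|\rho_\nu\|_s\le2^{s+1}e\,s!\,m$.

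Both Jordan parts $\sigma^\pm$ have mass $\|\sigma\|/2$, so $\mu=\rho_{\sigma^-}-\rho_{\sigma^+}$. This proves convergence and the bound.

By the definition of pullback, $\mu(\{\eta\})=\sum_{N\in S}\sigma(\{\eta^N\})/N$. The assertion about atoms follows from (5).

For invariance, write $\hat\sigma(n)=\int\xi^{-n}d\sigma$, and set $\hat\sigma=0$ off the integers. Let $p$ be a generator. The hypothesis $p_*\sigma=0$ says that $\hat\sigma$ vanishes on $p\mathbb Z$. The $n$-th Fourier coefficient of $p_*N^*\sigma$ is $\hat\sigma(pn/N)$.

If $N\in pS$, this shows that $p_*N^*\sigma=(N/p)^*\sigma$. Otherwise $N$ is coprime to $p$, so $pn/N$ is a non-integer or a multiple of $p$, and $p_*N^*\sigma=0$. The preimage of an arc is a finite disjoint union of arcs, so we may sum over $N$. This gives $p_*\mu=\mu$ for every generator, and hence for all of $S$. $\blacksquare$

In the remark after Corollary 50, Deninger suggests proving the variation bound by showing that the series converges in the norm $\|\cdot\|_s$. That route cannot work in general. The same example shows that $s$ cannot be replaced by $s-1$.

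**Proposition 3.** There is a measure $\sigma$ satisfying all the hypotheses of Theorem 2 for which $\|\mu\|_{s-1}=\infty$ and the series does not converge in $\|\cdot\|_s$.

*Proof.* Choose $\eta\in\mathbb T$ that is not a root of unity. Let $e_p$ denote averaging over rotations by $p$-th roots of unity. Put

$$
Q=N_1\cdots N_s,\qquad \sigma=\prod_{i=1}^s(1-e_{N_i})\,\delta_\eta.
$$

Then $\hat\sigma(n)=0$ if some $N_i$ divides $n$, and $\hat\sigma(n)=\eta^{-n}$ otherwise. So $\sigma\ne0$ and the hypotheses hold.

The measure $N^*\sigma$ has total variation $\|\sigma\|$ and is carried by the $NQ$ points of $X_N=\{\xi:\xi^{NQ}=\eta^Q\}$. These sets are pairwise disjoint, since a common point would be a root of unity, and then $\eta$ would be one too.

Fix a finite set $F\subset S$ and let $\mu_F=\sum_{N\in S\setminus F}N^*\sigma$. Let $X$ be the union of the $X_N$ over the $k^s$ elements $N=\prod N_i^{j_i}$ with $0\le j_i<k$. It has $n\le k^sQ^k$ points, and disjointness gives

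$$
\sum_{\xi\in X}|\mu_F(\{\xi\})|\ge(k^s-\#F)\|\sigma\|.
$$

Partition $\mathbb T$ into the points of $X$ and the $n$ complementary arcs. The function $\kappa_d$ is concave, since $\kappa_d'(x)=\log^d(1/x)/d!$. Hence $\sum_j\kappa_d(|C_j|)\le n\kappa_d(1/n)\le(1+\log n)^d$, and

$$
\|\mu_F\|_d\ge\frac{(k^s-\#F)\|\sigma\|}{(1+k\log Q+s\log k)^d}.
$$

Let $k\to\infty$. We obtain $\|\mu\|_{s-1}=\infty$, and $\|\mu_F\|_s\ge\|\sigma\|/\log^sQ$ for every finite $F$. Norm convergence implies convergence on each arc, so a norm limit could only be $\mu$. The last bound rules this out. $\blacksquare$

## 4. The rigidity theorems

Deninger excludes zeros of solutions of $(E_N)$ twice. Theorem 5 of [D] treats the Nevanlinna class, using the Blaschke condition. Theorem 55 treats simultaneous solutions in the Nevanlinna–Korenblum classes of order $\gamma<s$, using a theorem of Seip on zero sets.

Both proofs follow a zero backwards under $z\mapsto z^N$ and count its preimages near the boundary. Following it forwards is simpler, and needs only one equation and no growth condition. The next statement contains both theorems.

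**Theorem 4.** Let $f\not\equiv0$ be holomorphic on $D$ and satisfy $(E_N)$ for some $N\ge2$.

1. The function $f$ has no zeros.
2. If $f$ is in the Nevanlinna class, there is a unique $c>0$ such that $cf$ is a quotient of singular inner functions. If $f$ is in the Smirnov class, then $cf$ is singular inner.

As in [D], "singular inner" means inner and zero-free.

*Proof.* If $f$ has order $k$ at $0$, then $(E_N)$ gives $N^2k=Nk$. So $f(0)\ne0$. If $f(a)=0$, then $(E_N)$ gives $f(a^N)=0$. Iterating, $f(a^{N^j})=0$ for all $j$, and continuity gives the contradiction $f(0)=0$. This proves part 1.

For part 2 we use Deninger's Fourier argument. The canonical factorization theorem [Du, Chapter 2] says that a zero-free Nevanlinna function $f$ has radial limits $f^*$ almost everywhere, that $u=\log|f^*|$ is integrable, and that

$$
f(z)=\frac{I_1(z)}{I_2(z)}\exp\int_{\mathbb T}\frac{\xi+z}{\xi-z}\,u(\xi)\,\frac{|d\xi|}{2\pi}.
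$$

Here $I_1$ and $I_2$ are singular inner, and one can take $I_2=1$ in the Smirnov class.

Taking radial limits in $(E_N)$ gives $u(\xi^N)=\frac1N\sum_{\zeta^N=1}u(\zeta\xi)$ almost everywhere. Comparing Fourier coefficients of index $Nn$ gives $\hat u(n)=\hat u(Nn)$. By iteration and the Riemann–Lebesgue lemma, $\hat u(n)=0$ for $n\neq0$.

So $u$ is constant, and $c=e^{-u}$ works. It is unique because a quotient of inner functions has boundary modulus $1$ almost everywhere. $\blacksquare$
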